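\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumL}{Assumptions on $L$}
\newtheorem*{assumC}{Carr\'e du champ assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\jx}{\langle x\rangle}

\title[The sharp range for Sobolev algebras]{The sharp range for Sobolev algebras associated with a semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Leibniz rule for bounded functions in the Sobolev space of order $\alpha$ and exponent $p$ associated with a semigroup. Given a carr\'e du champ and an $L^{p_0}$ gradient bound, we prove it whenever $\alpha\le2$ and $\alpha p<p_0$. Volume doubling and heat kernel bounds are not needed, and the range $\alpha p<2$ is valid for every symmetric sub-Markovian semigroup. The range is optimal, even on doubling weighted manifolds with Gaussian heat kernel bounds: the only other admissible case is the classical one, $p_0=p=2$ and $\alpha=1$.
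\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $(M,\mu)$ be a $\sigma$-finite measure space. We write $|E|=\mu(E)$ and $L^q=L^q(M,\mu)$. The notation $X\lesssim Y$ stands for $X\le CY$, where $C$ may depend on the exponents and on the constants in the hypotheses, and $X\simeq Y$ stands for a two-sided bound. We consider a semigroup $P_t=e^{-tL}$ and denote by $\calD$ the domain of $L$ in $L^2$. The following is assumed throughout.

\begin{assumL}
The operators $P_t$ act consistently on $L^q$, $1\le q\le\infty$, with norms bounded uniformly in $t$. For $1<q<\infty$, the semigroup is strongly continuous and bounded analytic on $L^q$, and the maximal operator $P^*f:=\sup_{t>0}|P_tf|$ is bounded on $L^q$.
\end{assumL}

There are two main classes of examples.

\begin{itemize}
\item \emph{The Gaussian case}, which is the framework of Bernicot and Frey \cite{BF}. Here $M$ carries a metric $d$, the operator $L$ is $\omega$-accretive with $\omega<\pi/2$ but need not be self-adjoint, and the volumes $V(x,r)$ of balls and the kernel $p_t$ of $P_t$ satisfy
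\begin{gather}
V(x,2r)\lesssim V(x,r),\tag{$V\!D$}\label{VD}\\
|p_t(x,y)|\lesssim V(x,\sqrt t)^{-1}e^{-c\,d^2(x,y)/t}.\tag{$U\!E$}\label{UE}
\end{gather}
The Hardy--Littlewood maximal operator dominates $P^*$. For the other assumptions, see \cite[Section 1.1]{BF}.
\item \emph{The Markov case}. Here $L$ is non-negative and self-adjoint, and $0\le f\le1$ implies $0\le P_tf\le1$. No metric is involved. The assumptions hold with constants depending only on $q$, by \cite{Stein,Cow}.
\end{itemize}

When we refer to a gradient, we mean the following structure.

\begin{assumC}
There are a bilinear map $\Gamma:\calD\times\calD\to L^1$ and a non-negative sublinear map $\calD\to L^2$, written $f\mapsto\Gamma(f)$, such that $|\Gamma(f,g)|\le\Gamma(f)\Gamma(g)$ and
\begin{equation}\label{carre}
LP_t(fg)=P_t(Lf\cdot g)+P_t(f\cdot Lg)-2P_t\Gamma(f,g)
\end{equation}
for $t>0$ and $f,g\in\calD\cap L^\infty$. Moreover, the gradient bound
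\begin{equation}\tag{$G_q$}
\|\Gamma(P_tf)\|_q\lesssim t^{-1/2}\|f\|_q,\qquad t>0,\ f\in L^2\cap L^q,
\end{equation}
holds for $q=2$.
\end{assumC}

This is part of the hypotheses of \cite{BF}. On a complete weighted Riemannian manifold it holds with $\Gamma(f,g)=\nabla f\cdot\nabla g$ and $\Gamma(f)=|\nabla f|$.

\subsection{The algebra property}

Let $1<p<\infty$, $s>0$ and $\bar p=\max(p,2)$. For $f\in L^{\bar p}$ and $u\in L^p$, we write $L^sf=u$ if $L^sP_\delta f=P_\delta u$ for all $\delta>0$. For $f\in L^p$, this is the usual fractional power in $L^p$. Set
\[
W^p_\alpha:=\{f\in L^{\bar p}\cap L^\infty:\ L^{\alpha/2}f\in L^p\},\qquad \|f\|_{p,\alpha}:=\|L^{\alpha/2}f\|_p .
\]

\begin{definition}
Property $A(p,\alpha)$ holds if $W^p_\alpha$ is closed under pointwise multiplication and
\begin{equation}\label{leibniz}
\|fg\|_{p,\alpha}\lesssim\|f\|_{p,\alpha}\|g\|_\infty+\|f\|_\infty\|g\|_{p,\alpha},\qquad f,g\in W^p_\alpha .
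\end{equation}
\end{definition}

In \cite{BF} the property is formulated on the completion, for $\|\cdot\|_{p,\alpha}+\|\cdot\|_\infty$, of a subspace of $W^p_\alpha$. By bilinearity, \eqref{leibniz} passes to that completion. Our counterexamples use functions in $C_c^\infty$, so they apply to either formulation.

For the Euclidean Laplacian, $A(p,\alpha)$ holds for all $p$ and $\alpha$; this goes back to Strichartz \cite{St} and to Kato and Ponce \cite{KP}. Lie groups and manifolds were treated in \cite{CRT,BBR,BCF}. We determine which exponents remain admissible when the only regularity assumption is a gradient bound.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] Under the carr\'e du champ assumption and $(G_{p_0})$ for some $p_0\in[2,\infty]$, property $A(p,\alpha)$ holds whenever
\[
0<\alpha\le2\qquad\text{and}\qquad\alpha p<p_0 .
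\]
\item[(b)] In the Markov case, $A(p,\alpha)$ holds whenever $0<\alpha<2/p$, with a constant depending only on $p$ and $\alpha$. No carr\'e du champ is required.
\end{itemize}
\end{theorem}

The range cannot be enlarged, even if we add all the geometric hypotheses of \cite{BF}.

\begin{theorem}\label{thm:sharp}
Let $p_0\in[2,\infty]$, $1<p<\infty$ and $\alpha>0$. Property $A(p,\alpha)$ holds on every complete weighted Riemannian manifold satisfying \eqref{VD}, \eqref{UE} and $(G_{p_0})$ if and only if
\[
\big(\alpha\le2\ \text{ and }\ \alpha p<p_0\big)\qquad\text{or}\qquad(p_0,p,\alpha)=(2,2,1).
\]
In all other cases, \eqref{leibniz} fails for $C_c^\infty$ functions on a one-dimensional such manifold.
\end{theorem}

The exceptional triple is the classical Leibniz rule for Dirichlet forms \cite[Theorem 1.4.2]{FOT}. Thus, for $p_0=2$, exactly one point of the critical curve $\alpha p=2$ is admissible. We make no claim about this point for non-self-adjoint $L$.

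Our proof is based on the bilinear expression
\[
D_t(f,g):=P_t(fg)-fP_tg-gP_tf+fg .
\]
For $q_1,q_2\in[2,\infty]$ and $\theta\in[0,1]$, we say that $E(q_1,q_2;\theta)$ holds if
\[
\|D_t(P_aF,P_bG)\|_r\lesssim\Big(\frac{t}{\sqrt{ab}}\Big)^{\theta}\|F\|_{q_1}\|G\|_{q_2},\qquad\frac1r=\frac1{q_1}+\frac1{q_2},
\]
for all $a,b,t>0$ and $F,G\in L^1\cap L^\infty$. For each individual Markov semigroup, these estimates determine the admissible exponents $\alpha\le 2$ up to a boundary curve.

\begin{theorem}\label{thm:converse}
In the Markov case, let $\theta(p)$ be the supremum of those $\theta\in[0,1]$ for which $E(2p,2p;\theta)$ holds.
\begin{itemize}
\item[(a)] For $1<p<\infty$ and $0<\alpha\le2$, property $A(p,\alpha)$ holds if $\alpha<2\theta(p)$ and fails if $\alpha>2\theta(p)$.
\item[(b)] Suppose that the carr\'e du champ assumption holds with $\Gamma(f)^2=\Gamma(f,f)$ for real $f$, and let $p_0\in(2,\infty]$. Then $A(p,2)$ holds for all $p\in(1,p_0/2)$ if and only if $(G_q)$ holds for all $q\in(2,p_0)$.
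\end{itemize}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the other two theorems in Section \ref{sec:opt}. We estimate the commutator $fL^sg+gL^sf-L^s(fg)$, which is an integral of $D_t(f,g)$, after cutting $f$ and $g$ along the level sets of $P^*L^sf$ and $P^*L^sg$. Each piece requires only a bound at fixed scales. This is why paraproducts, square functions and off-diagonal estimates can be avoided.

\subsection{Comparison to previous results and examples}

The closest result is \cite[Theorem 1.3]{BF}, which improved on \cite[Theorem 1.5]{BCF}. It gives $A(p,\alpha)$ for $\alpha<\min(1,p_0/p)$ in the Gaussian case. Besides the hypotheses of Theorem \ref{thm:main}(a), it assumes Davies--Gaffney estimates for the gradient and an $L^2$ bound for the Riesz transform. Let us compare it, and other work, with the theorems above.

\begin{itemize}
\item For every $p<p_0$, we pass from $\alpha<1$ to the optimal range $\alpha\le2$, $\alpha<p_0/p$. For $p\ge p_0$, we show that the bound $\alpha<p_0/p$ of \cite{BF} is optimal. In both cases \eqref{VD}, \eqref{UE} and the two extra assumptions are removed.
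\item Coulhon and Rogers \cite{CR} constructed, for $1<\alpha<2$ and $\alpha p>2$, fractals on which the Sobolev space is not an algebra. These have neither a carr\'e du champ nor Gaussian bounds. Theorem \ref{thm:main}(b) shows that their threshold $\alpha p=2$ is the right one. Our counterexamples concern the inequality \eqref{leibniz}, but they are smooth, have Gaussian bounds, and cover $\alpha\le1$ and the critical curve.
\item Two-sided $L^p$ bounds for the Riesz transform imply $A(p,1)$; see \cite{BCF}, and \cite{CJLL,CDLY} for recent advances on such bounds. We do not use them.
\item If the semigroup is H\"older regular of order $\eta$, then \cite[Theorem 1.5(d)]{BCF} gives $\alpha<\eta$ for all $p$. The same restriction appears in \cite{Bui}, unless a further hypothesis on products of kernels is made. Corollary \ref{cor:holder} below gives at least $\alpha<2\eta$.
\end{itemize}

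Several ingredients are borrowed. The use of \eqref{carre}, and the interpolation between $L^{p_0}$ and $L^\infty$, come from \cite{BF}. The commutator is that of Kenig, Ponce and Vega \cite{KPV}. The differentiation along the semigroup in Lemma \ref{lem:E} is the usual Bakry--\'Emery argument \cite{BGL}, and the balancing of scales against a maximal function is Hedberg's \cite{He}. Spaces with two ends \cite{CD,HS} and periodic operators \cite{Al} are well-known sources of counterexamples for Riesz transforms.

As for examples, Theorem \ref{thm:main}(b) applies to every Dirichlet form, local or not, and so to all manifolds, weighted graphs and fractals, uniformly in the dimension. Theorem \ref{thm:main}(a) applies to every complete manifold satisfying $(G_{p_0})$. It also applies to complex elliptic operators $-\operatorname{div}(A\nabla)$ satisfying \eqref{UE} and $(G_{p_0})$, with $2\Gamma(f,g)=A\nabla f\cdot\nabla g+A\nabla g\cdot\nabla f$ and $\Gamma(f)=C|\nabla f|$.

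\section{Technical preliminaries}

We first recall three standard facts on fractional powers in $L^q$, $1<q<\infty$; see \cite{Haase}. The first is the moment inequality
\begin{equation}\label{moment}
\|L^{s}f\|_q\lesssim\|L^{s_0}f\|_q^{1-\lambda}\|L^{s_1}f\|_q^{\lambda},\qquad s=(1-\lambda)s_0+\lambda s_1,
\end{equation}
valid for $0\le s_0<s_1$ and $0<\lambda<1$. For the second, let $0<s\le1$, $\eps>0$, and put
\[
A_\eps f:=c_s\int_\eps^\infty(f-P_tf)\,\frac{dt}{t^{1+s}}\quad(s<1),\qquad A_\eps f:=\frac{f-P_\eps f}{\eps}\quad(s=1),
\]
where $c_s^{-1}=\int_0^\infty(1-e^{-t})t^{-1-s}\,dt$. Then $A_\eps f\to L^sf$ in $L^q$ as $\eps\to0$, for $f$ in the $L^q$ domain of $L$. Third, for $0<s\le 1$ and $f$ in the $L^q$ domain of $L^s$,
\begin{equation}\label{kernel}
f-P_tf=\int_0^\infty k_t(\tau)P_\tau L^sf\,d\tau .
\end{equation}
Here $k_t(\tau)=c_s'\big(\tau^{s-1}-(\tau-t)^{s-1}\one_{\tau>t}\big)$ is the function with Laplace transform $\lambda^{-s}(1-e^{-t\lambda})$, and $\int_0^\infty|k_t|\lesssim t^s$.

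\begin{lemma}\label{lem:frac}
Let $1<p<\infty$ and $0<s\le1$.
\begin{itemize}
\item[(i)] If $f\in L^{\bar p}$ and $L^sf=u\in L^p$, then $|f-P_tf|\lesssim t^sP^*u$ almost everywhere.
\item[(ii)] If $f_n\to f$ in $L^{\bar p}$ and $\|L^sf_n\|_p\le K$, then $L^sf\in L^p$ and $\|L^sf\|_p\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{kernel} to $P_\delta f$ and let $\delta\to0$. For (ii), pass to a subsequence along which $L^sf_n$ converges weakly in $L^p$, to $u$ say. Since $L^sP_\delta$ is bounded on $L^{\bar p}$, the identity $L^sP_\delta f_n=P_\delta L^sf_n$, tested against $L^1\cap L^\infty$, yields $L^sP_\delta f=P_\delta u$.
\end{proof}

Next we collect the estimates for $D_t$. When $q_1$ and $q_2$ are finite, $E(q_1,q_2;\theta)$ extends by density to all $F\in L^{q_1}$ and $G\in L^{q_2}$.

\begin{lemma}\label{lem:E}
\begin{itemize}
\item[(i)] $E(q_1,q_2;0)$ holds for all $q_1,q_2\in[2,\infty]$.
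\item[(ii)] The set of triples $(1/q_1,1/q_2,\theta)$ for which $E(q_1,q_2;\theta)$ holds is convex.
\item[(iii)] Under the carr\'e du champ assumption and $(G_{p_0})$, $E(q_1,q_2;1)$ holds for all finite $q_1,q_2\in[2,p_0]$.
\item[(iv)] In the Markov case, $E(2,2;1)$ holds with an absolute constant. Moreover, for real $f,g\in L^2$, we have $D_t(f,f)\ge0$ and
\begin{equation}\label{CS}
|D_t(f,g)|\le D_t(f,f)^{1/2}D_t(g,g)^{1/2}\quad\text{a.e.}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality. Part (ii) is the bilinear Riesz--Thorin theorem \cite[Theorem 4.4.1]{BL}, applied for fixed $a,b,t$.

For (iii), let $f=P_aF$ and $g=P_bG$, and write
\begin{equation}\label{split}
D_t(f,g)=\big[P_t(fg)-P_tf\cdot P_tg\big]+(f-P_tf)(g-P_tg).
\end{equation}
By analyticity, $\|f-P_tf\|_{q_1}\lesssim\min(1,t/a)\|F\|_{q_1}\le(t/a)^{1/2}\|F\|_{q_1}$, and similarly for $g$. This settles the last term.

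The bracket in \eqref{split} equals $\Phi(0)-\Phi(t)$, where $\Phi(\tau)=P_{t-\tau}(P_\tau f\cdot P_\tau g)$. By analyticity in $L^2$ and $L^4$, the $L^2$-valued function $\Phi$ is continuous on $[0,t]$ and of class $C^1$ on $[0,t)$. As $P_\tau f,P_\tau g\in\calD\cap L^\infty$, the identity \eqref{carre} gives
\[
\Phi'(\tau)=-2P_{t-\tau}\Gamma(P_{a+\tau}F,P_{b+\tau}G).
\]
Marcinkiewicz interpolation between $(G_2)$ and $(G_{p_0})$ gives $(G_{q_1})$ and $(G_{q_2})$. Hence $\|\Phi'(\tau)\|_r\lesssim(ab)^{-1/2}\|F\|_{q_1}\|G\|_{q_2}$, and we integrate over $(0,t)$.

For (iv), the inequality $(P_tf)^2\le P_t(f^2)$ and \eqref{split} show that $D_t(f,f)\ge0$. Then \eqref{CS} is the Cauchy--Schwarz inequality. If $f=P_aF$ is real, contractivity on $L^1$ and the spectral theorem give
\[
\int D_t(f,f)\,d\mu\le2\langle f-P_tf,f\rangle\le2t\langle Lf,f\rangle\le\frac ta\|F\|_2^2 .
\]
Together with \eqref{CS}, this proves $E(2,2;1)$ for real functions. In general, take real and imaginary parts.
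\end{proof}

The last lemma isolates the summation step in the proof of the Marcinkiewicz theorem.

\begin{lemma}\label{lem:sum}
Let $1\le r_0<p<r_1<\infty$ and $\lambda>1$. Let $U_i$ be functions and $z_i\ge0$ numbers, indexed by a finite subset of $\Z$, such that
\[
\|U_i\|_r\le\lambda^{i(1-p/r)}z_i^{1/r}\qquad\text{for }r=r_0\text{ and }r=r_1 .
\]
Then $\|\sum_iU_i\|_p^p\lesssim\sum_iz_i$, with a constant depending only on $r_0,p,r_1,\lambda$.
\end{lemma}

\begin{proof}
For $n\in\Z$, apply Chebyshev's inequality to $\sum_{i\le n}U_i$ in $L^{r_1}$ and to $\sum_{i>n}U_i$ in $L^{r_0}$. This bounds $\lambda^{np}\,\mu\big(|\sum_iU_i|>2\lambda^n\big)$ by
\[
\Big(\sum_{i\le n}\lambda^{(i-n)(1-p/r_1)}z_i^{1/r_1}\Big)^{r_1}+\Big(\sum_{i>n}\lambda^{(i-n)(1-p/r_0)}z_i^{1/r_0}\Big)^{r_0}.
\]
Both kernels decay geometrically in $|i-n|$. Sum over $n$, using Young's inequality in $\ell^{r_1}$ and $\ell^{r_0}$.
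\end{proof}

\section{Main result}\label{sec:main}

Theorem \ref{thm:main} will follow from a criterion which uses only the assumptions on $L$.

\begin{proposition}\label{prop:crit}
Let $1<p<\infty$ and $0<s\le1$. Assume either that
\begin{itemize}
\item[(a)] $s<1$ and $E(2p,2p;\theta)$ holds for some $\theta>s$, or that
\item[(b)] $s=1$ and $E(q_1,q_2;1)$ holds for all $(q_1,q_2)$ near $(2p,2p)$.
\end{itemize}
Then $A(p,2s)$ holds.
\end{proposition}

\begin{proof}
Define
\begin{equation}\label{B}
B_\eps(f,g):=fA_\eps g+gA_\eps f-A_\eps(fg).
\end{equation}
Then $B_\eps=c_s\int_\eps^\infty t^{-1-s}D_t\,dt$ if $s<1$, and $B_\eps=\eps^{-1}D_\eps$ if $s=1$. For each $\eps$, this is a bounded bilinear map $L^{2p}\times L^{2p}\to L^p$. All constants below are independent of $\eps$.

\medskip\noindent\emph{Step 1: fixed scales.} We claim that, for $(q_1,q_2)$ near $(2p,2p)$ and $1/r=1/q_1+1/q_2$,
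\begin{equation}\label{single}
\|B_\eps(P_aF,P_bG)\|_r\lesssim(ab)^{-s/2}\|F\|_{q_1}\|G\|_{q_2}.
\end{equation}
In case (b) this is the hypothesis. In case (a), fix $\theta'\in(s,\theta)$. The point $(\frac1{2p},\frac1{2p})$ is interior to $[0,\frac12]^2$, so Lemma \ref{lem:E}(i) and (ii) give $E(q_1,q_2;\theta')$ for all $(q_1,q_2)$ near $(2p,2p)$. Since $E(q_1,q_2;0)$ holds as well, \eqref{single} follows from
\[
\int_0^\infty\min\Big(1,\frac t{\sqrt{ab}}\Big)^{\theta'}\frac{dt}{t^{1+s}}\simeq(ab)^{-s/2}.
\]

\medskip\noindent\emph{Step 2: decomposition along level sets.} Let $f,g\in W^p_{2s}$, $u=L^sf$ and $v=L^sg$. By homogeneity we may assume $\|f\|_\infty=\|g\|_\infty=1$. Note that $f,g\in L^{2p}$. Let $\delta<T$ be integer powers of $2$, and let $I$ be the set of powers of $2$ in $[\delta,T)$. Then
\[
P_\delta f-P_Tf=\sum_{a\in I}P_a(f-P_af).
\]
For $i\in\Z$, put
\[
\Omega_i:=\{4^i<P^*u\le4^{i+1}\},\qquad f_i:=\sum_{a\in I}P_a\big(\one_{\Omega_i}(f-P_af)\big).
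\]
Define $\Omega_j'$ and $g_j$ in the same way from $v$ and $g$. By Lemma \ref{lem:frac}(i), $f-P_af$ vanishes almost everywhere outside $\bigcup_i\Omega_i$. Therefore $\sum_if_i=P_\delta f-P_Tf$, with convergence in $L^{2p}$.

The same lemma gives $|f-P_af|\lesssim\min(1,4^ia^s)$ on $\Omega_i$. Consequently, for every finite $q$,
\begin{align*}
\sum_{a\in I}a^{-s/2}\|\one_{\Omega_i}(f-P_af)\|_q
&\lesssim|\Omega_i|^{1/q}\sum_{a\in2^{\Z}}\min(a^{-s/2},4^ia^{s/2})\\
&\lesssim2^i|\Omega_i|^{1/q}.
\end{align*}
Combining this and its analogue for $g$ with \eqref{single}, we get
\begin{equation}\label{pieces}
\|B_\eps(f_i,g_j)\|_r\lesssim2^{i+j}|\Omega_i|^{1/q_1}|\Omega_j'|^{1/q_2}.
\end{equation}

\medskip\noindent\emph{Step 3: summation.} Let $x_i=4^{ip}|\Omega_i|$ and $y_j=4^{jp}|\Omega_j'|$. By the maximal inequality,
\[
\sum_ix_i+\sum_jy_j\lesssim K^p,\qquad K:=\|u\|_p+\|v\|_p .
\]
Write $1/q_1=1/(2p)+\sigma$ and $1/q_2=1/(2p)+\tau$, so that $1/r=1/p+\sigma+\tau$. The right-hand side of \eqref{pieces} equals $4^{-p(i\sigma+j\tau)}x_i^{1/q_1}y_j^{1/q_2}$. With $j=i-m$, we deduce
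\[
\|B_\eps(f_i,g_{i-m})\|_r\lesssim4^{pm\tau}\,4^{i(1-p/r)}(x_i+y_{i-m})^{1/r}.
\]
Fix $\gamma>0$ so small that \eqref{single} is available for $|\sigma|,|\tau|\le2\gamma$. Take $\tau=-\gamma$ if $m\ge0$ and $\tau=\gamma$ if $m<0$, so that $4^{pm\tau}=4^{-p\gamma|m|}$. The two choices $\sigma=-\tau\pm\gamma$ give $1/r=1/p\pm\gamma$. Lemma \ref{lem:sum}, with $\lambda=4$, now yields
\[
\Big\|\sum_{i\in J}B_\eps(f_i,g_{i-m})\Big\|_p\lesssim4^{-p\gamma|m|}K
\]
for every finite $J\subset\Z$. Summing over $m$, we find $\|\sum_{|i|,|j|\le N}B_\eps(f_i,g_j)\|_p\lesssim K$ for all $N$. Letting $N\to\infty$,
\[
\|B_\eps(P_\delta f-P_Tf,P_\delta g-P_Tg)\|_p\lesssim K .
\]
By \eqref{single} with $q_1=q_2=2p$, the three terms containing $P_T$ tend to $0$ in $L^p$ as $T\to\infty$. Hence
\begin{equation}\label{uniform}
\|B_\eps(P_\delta f,P_\delta g)\|_p\lesssim K,\qquad\text{uniformly in $\eps$ and $\delta$.}
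\end{equation}

\medskip\noindent\emph{Step 4: passage to the limit.} Fix $\delta$, and let $h_\delta=P_\delta f\cdot P_\delta g$. Along a sequence $\eps\to0$, the functions in \eqref{uniform} converge weakly in $L^p$ to some $\beta$ with $\|\beta\|_p\lesssim K$. Also $A_\eps P_\delta f\to P_\delta u$ and $A_\eps P_\delta g\to P_\delta v$ in $L^{\bar p}$. Finally, for each $t>0$, we have $P_tA_\eps h_\delta=A_\eps P_th_\delta\to L^sP_th_\delta$ in $L^{\bar p}$. Applying $P_t$ to \eqref{B}, we obtain in the limit
\[
L^sP_th_\delta=P_t\big(P_\delta f\cdot P_\delta v+P_\delta g\cdot P_\delta u-\beta\big).
\]
Thus $L^sh_\delta\in L^p$, with norm $\lesssim K$. Since $h_\delta\to fg$ in $L^{\bar p}$ as $\delta\to0$, Lemma \ref{lem:frac}(ii) gives $fg\in W^p_{2s}$ and $\|fg\|_{p,2s}\lesssim K$. This is \eqref{leibniz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=\alpha/2$. We begin with (a). If $s=1$, then $2<2p<p_0$, and Lemma \ref{lem:E}(iii) gives hypothesis (b) of Proposition \ref{prop:crit}. If $s<1$ and $2p\le p_0$, the same lemma gives $E(2p,2p;1)$. If $s<1$ and $2p>p_0$, convexity between $E(p_0,p_0;1)$ and $E(\infty,\infty;0)$ gives $E(2p,2p;\frac{p_0}{2p})$, and $\frac{p_0}{2p}>s$. In both of these cases, hypothesis (a) of the proposition holds.

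For (b), convexity between $E(2,2;1)$ and $E(\infty,\infty;0)$ gives $E(2p,2p;1/p)$, and $1/p>s$. The only bounds on the semigroup that enter the constant are contractivity, Lemma \ref{lem:E}(iv) and the maximal inequality in $L^p$. These do not depend on the semigroup.
\end{proof}

H\"older regularity improves the estimate at the $L^\infty$ endpoint, and hence the range.

\begin{coro}\label{cor:holder}
In the Gaussian case, suppose that the carr\'e du champ assumption and $(G_{p_0})$ hold, with $2\le p_0<\infty$. Suppose also that $\int p_t(x,y)\,d\mu(y)=1$ and that, for some $\eta\in(0,1]$,
\[
|P_aF(x)-P_aF(y)|\lesssim\big(d(x,y)/\sqrt a\big)^\eta\|F\|_\infty .
\]
Then $A(p,\alpha)$ holds for $p>1$, $p\ge p_0/2$ and $0<\alpha<2\eta+(1-\eta)p_0/p$.
\end{coro}

\begin{proof}
We have $D_t(f,g)(x)=\int p_t(x,y)(f(y)-f(x))(g(y)-g(x))\,d\mu(y)$. So \eqref{UE} and \eqref{VD} give $E(\infty,\infty;\eta)$. Convexity with $E(p_0,p_0;1)$ yields $E(2p,2p;\theta)$ for $\theta=\eta+(1-\eta)\frac{p_0}{2p}$, and Proposition \ref{prop:crit} applies.
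\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Weighted lines}

Let $\jx=(1+x^2)^{1/2}$. Let $w$ be a smooth, even, positive function on $\R$, non-decreasing on $[0,\infty)$, with $\jx|w'(x)|\lesssim w(x)$. We equip $M=\R$ with the usual distance and with
\[
d\mu=w\,dx,\qquad Lf=-\frac1w(wf')',\qquad\Gamma(f)=|f'|.
\]

\begin{lemma}\label{lem:line}
Every such line satisfies \eqref{VD} and \eqref{UE}. If $w=\jx^{n-1}$ for some real $n>2$, then it also satisfies $(G_n)$.
\end{lemma}

\begin{proof}
We have $V(x,r)\simeq r\,w(|x|+r)$, whence \eqref{VD}. Let $u\in C_c^\infty(I)$, where $I$ is an interval of length $\ell$. Integrating $u'$ from $x$ in the direction away from the origin gives $|u(x)|^2w(x)\le\ell\int|u'|^2d\mu$. So the first Dirichlet eigenvalue satisfies $\lambda_1(I)\ge\ell^{-2}$. If $I\subset B(x,r)$, doubling gives $\mu(I)/V(x,r)\gtrsim(\ell/r)^\nu$ for some $\nu>0$. Applying this to the components of an open set $\Omega\subset B(x,r)$, we get the relative Faber--Krahn inequality
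\[
\lambda_1(\Omega)\gtrsim r^{-2}\big(V(x,r)/\mu(\Omega)\big)^{2/\nu}.
\]
On a complete non-compact connected weighted manifold, this inequality is equivalent to \eqref{VD} together with \eqref{UE}, by \cite[Theorem 15.21]{Gr}.

Now let $w=\jx^{n-1}$. By analyticity, $(G_n)$ follows if we show, for smooth real $u$ and all $\rho>0$, that
\begin{equation}\label{Gn}
\|u'\|_n\lesssim\rho^{-1}\|u\|_n+\rho\|Lu\|_n .
\end{equation}
Let $I$ be an interval of length $\rho$ on which $w$ is comparable to a constant. The mean value theorem, applied between suitable points in the outer thirds of $I$, provides $y\in I$ with $|u'(y)|\lesssim\rho^{-2}\int_I|u|\,dx$. Integrating $(wu')'=-wLu$ from $y$ gives
\[
\sup_I|u'|\lesssim\rho^{-2}\int_I|u|\,dx+\int_I|Lu|\,dx .
\]
Hence \eqref{Gn} holds with all norms taken on $I$. This covers the intervals $[k\rho,(k+1)\rho]$, $k\in\Z$, except when $\rho>1$ and $k\in\{-1,0\}$.

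It remains to estimate $u'$ on $[-\rho,\rho]$ for $\rho>1$. By H\"older's inequality,
\begin{equation}\label{flux}
\Big|u'(x)-\frac{u'(0)}{w(x)}\Big|=\frac1{w(x)}\Big|\int_0^xLu\,d\mu\Big|\le\frac{(|x|w(x))^{1-1/n}}{w(x)}\|Lu\|_n\le\|Lu\|_n .
\end{equation}
For $\rho/2\le x\le\rho$, integration over $[-x,x]$ gives $|u'(0)|\lesssim|u(x)|+|u(-x)|+\rho\|Lu\|_n$. Since $\mu([\rho/2,\rho])\simeq\rho^n$, averaging in $x$ bounds $|u'(0)|$ by the right-hand side of \eqref{Gn}. Finally, $1/w\in L^n(\mu)$ because $n>2$, and $\mu([-\rho,\rho])^{1/n}\simeq\rho$. So \eqref{flux} gives the required estimate.
\end{proof}

The obstruction to the Leibniz rule comes from the function
\[
h(x):=\int_0^x\frac{dy}{w(y)},\qquad\text{which satisfies}\quad Lh=0,\quad L(h^2)=-\frac2{w^2}.
\]
Suppose that \eqref{leibniz} holds on $C_c^\infty$ with $\alpha=2s\le2$. Let $f,\psi\in C_c^\infty$, with $\psi\ge0$ and $f=h$ near the support of $\psi$. Since $\langle L(f^2),\psi\rangle=\langle L^s(f^2),L^{1-s}\psi\rangle$, we get
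\begin{equation}\label{test}
\int_\R\frac{\psi}{w}\,dx\lesssim\|f\|_\infty\|L^sf\|_p\|L^{1-s}\psi\|_{p'},\qquad p'=\frac p{p-1}.
\end{equation}

We shall contradict \eqref{test} with cut-off functions. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\rho\ge1$ and integers $N\ge1$, set
\[
\chi_\rho(x):=\chi(x/\rho),\qquad\xi_N:=\frac1N\sum_{k=N+1}^{2N}\chi_{2^k}.
\]
We have $|L\chi_\rho|\lesssim\rho^{-2}$. Since $h$ is odd, and concave on $[0,\infty)$, we also have $|L(h\chi_\rho)|=|hL\chi_\rho-2h'\chi_\rho'|\lesssim h(\rho)\rho^{-2}$. By \eqref{moment}, for $0<s\le1$ and $1<q<\infty$,
\begin{equation}\label{cutoff}
\|L^s\chi_\rho\|_q+h(\rho)^{-1}\|L^s(h\chi_\rho)\|_q\lesssim\rho^{-2s}\big(\rho\,w(\rho)\big)^{1/q}.
\end{equation}
We use \eqref{cutoff} with two exponents on either side of $q$, and apply Lemma \ref{lem:sum} with $\lambda=4^s$, $i=-k$ and $z_{-k}=2^{k(1-2sq)}w(2^k)$. This gives
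\begin{equation}\label{slow}
\|L^s\xi_N\|_q^q\lesssim N^{-q}\sum_{k=N+1}^{2N}2^{k(1-2sq)}w(2^k).
\end{equation}
If $h$ is bounded, the same estimate holds for $h\xi_N$ in place of $\xi_N$.

\begin{proposition}\label{prop:lines}
Let $1<p<\infty$ and $0<\alpha\le2$. Inequality \eqref{leibniz} fails on $C_c^\infty$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha p\ge n>2$ and $w=\jx^{n-1}$;
\item[(b)] $\alpha p=2$, $p>2$ and $w=\jx(1+\log\jx)^b$ with $1<b<p-1$;
\item[(c)] $\alpha p=2$, $p<2$ and $w$ is the weight \eqref{dips} below.
\end{itemize}
\end{proposition}

\begin{proof}
In cases (a) and (b), $h$ is bounded. Take $\psi=\chi$ and $f=h\xi_N$ in \eqref{test}. By \eqref{slow}, $\|L^sf\|_p^p\lesssim N^{1-p}$ in case (a), and $\|L^sf\|_p^p\lesssim N^{1+b-p}$ in case (b). Both tend to $0$ as $N\to\infty$, while the left-hand side of \eqref{test} is a fixed positive number.

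For (c), we use a weight which equals $\jx$ except for sparse dips. Let
\[
m_0(\tau):=\sum_{i\ge2}\big(2i-|\tau-4^i|\big)_+ ,
\]
where the summands have disjoint supports. Let $m$ be the convolution of $m_0$ with a smooth probability density supported in $[-1,1]$. Then $m\ge0$, $|m'|\le1$ and $|m-m_0|\le1$. Therefore
\begin{equation}\label{dips}
w(x):=\jx\,2^{-m(\log_2\jx)}
\end{equation}
is an admissible weight, and $w(x)\le\jx$.

For large $i$, let $N=4^{i-1}$ and $\rho=2^{4N}$. Then $w(\rho)\simeq\rho/N$ and
\[
h(\rho)\lesssim1+\int_0^{4^i+1}2^{m_0(\tau)}\,d\tau\lesssim4^i+\sum_{j\le i}4^j\lesssim N .
\]
Take $f=h\chi_\rho$ and $\psi=\xi_N$ in \eqref{test}. Here $s=1/p$ and $1-s=1/p'$, so \eqref{cutoff} and \eqref{slow} give
\[
\|f\|_\infty\lesssim N,\qquad\|L^sf\|_p\lesssim N^{1-1/p},\qquad\|L^{1-s}\psi\|_{p'}\lesssim N^{-1/p}.
\]
On the other hand, $\int\psi/w\,dx\ge\int_0^{2^N}\jx^{-1}dx\gtrsim N$. Thus \eqref{test} implies $N\lesssim N^{2-2/p}$, which is false for $p<2$ and large $N$.
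\end{proof}

\subsection{Orders greater than two}

Let $a(x)=(2+\cos x)^{-1}$. Equip $\R$ with the metric $a^{-1}dx^2$ and the measure $d\mu=a^{-1}dx$, so that $Lf=-af''$ and $\Gamma(f)=\sqrt a\,|f'|$. Distance, measure and energy are comparable to the Euclidean ones. Hence the relative Faber--Krahn inequality holds, and with it \eqref{VD} and \eqref{UE}.

The kernel of $tLP_t$ then has Gaussian bounds too, so $tLP_t$ is uniformly bounded on $L^q$ for $q\le\infty$. The Landau--Kolmogorov inequality $\|f'\|_q^2\lesssim\|f\|_q\|f''\|_q$ now gives $(G_q)$ for all $q\in[2,\infty]$.

\begin{proposition}\label{prop:periodic}
On this manifold, \eqref{leibniz} fails on $C_c^\infty$ for all $\alpha>2$ and $1<p<\infty$.
\end{proposition}

\begin{proof}
Fix a non-zero real $F\in C_c^\infty(\R)$. For large $\rho$, let
\[
f(x):=F(x/\rho)-\tfrac12\rho^{-2}F''(x/\rho)\cos x .
\]
We write $O(\rho^{-j})$ for a smooth function supported in $|x|\lesssim\rho$ whose $k$-th derivative is bounded by $C_k\rho^{-j}$ for every $k\ge0$. Below, $F$ and its derivatives are evaluated at $x/\rho$. Direct differentiation gives
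\[
f'=\rho^{-1}F'+O(\rho^{-2}),\qquad Lf=-\tfrac12\rho^{-2}F''+O(\rho^{-3}),
\]
and therefore $L^jf=O(\rho^{-3})$ for $j\ge2$. Let $s=\alpha/2>1$ and fix an integer $k>s$. By \eqref{moment} between the powers $1$ and $k$,
\[
\|L^sf\|_p=o(\rho^{1/p-2})\qquad\text{as }\rho\to\infty .
\]

On the other hand,
\[
L(f^2)=2fLf-2af'^2=-\rho^{-2}FF''-2\rho^{-2}F'^2a+O(\rho^{-3}),
\]
so that
\[
L^j(f^2)=-2\rho^{-2}F'^2\,L^{j-1}a+O(\rho^{-3}),\qquad j\ge2 .
\]
If $\phi$ is periodic and $L\phi$ is constant, then $\phi''$ has constant sign and $\phi$ is constant. By induction, $L^{j-1}a$ is a non-constant periodic function. It follows that $\|L^j(f^2)\|_p\simeq\rho^{1/p-2}$ for $j=k,k+1$ and large $\rho$. Applying \eqref{moment} to the powers $s<k<k+1$, we get $\|L^s(f^2)\|_p\gtrsim\rho^{1/p-2}$. As $\|f\|_\infty\lesssim1$, this contradicts \eqref{leibniz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
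Sufficiency follows from Theorem \ref{thm:main} and, for $(p,\alpha)=(2,1)$, from the Leibniz rule for Dirichlet forms. For necessity, Proposition \ref{prop:periodic} deals with $\alpha>2$, so let $\alpha\le2$ and $\alpha p\ge p_0$. If $p_0>2$, use Lemma \ref{lem:line} and Proposition \ref{prop:lines}(a) with $n=p_0$. If $p_0=2$, the gradient bound is automatic. We then use part (a) with $n=\alpha p$ when $\alpha p>2$, and parts (b) and (c) when $\alpha p=2$ and $p\ne2$.
\end{proof}

\subsection{The converse for Markov semigroups}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We first show that, for $0<s\le1$,
\begin{equation}\label{back}
A(p,2s)\quad\Longrightarrow\quad E(q,q;s)\ \text{ for all }q\in(2,2p).
\end{equation}
Fix $a,t>0$. By Lemma \ref{lem:E}(iv), the operator $SF:=D_t(P_aF,P_aF)^{1/2}$ is sublinear on real functions. By parts (i) and (iv) of that lemma, its norm on $L^2$ is $\lesssim\min(1,t/a)^{1/2}\le(t/a)^{s/2}$.

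Let $|\Omega|<\infty$ and $f=P_a\one_\Omega$. Then $\|f\|_\infty\le1$ and $\|L^sf\|_p\lesssim a^{-s}|\Omega|^{1/p}$. We have $D_t(f,f)=2f(f-P_tf)-(f^2-P_t(f^2))$, so Lemma \ref{lem:frac}(i) and $A(p,2s)$ give
\[
\|S\one_\Omega\|_{2p}^2\lesssim t^s\big(\|L^sf\|_p+\|L^s(f^2)\|_p\big)\lesssim(t/a)^s|\Omega|^{1/p}.
\]
A sublinear operator of restricted types $(2,2)$ and $(2p,2p)$ is bounded on $L^q$ for $2<q<2p$; see \cite[Chapter V, Theorem 3.15]{SW}. Hence $\|SF\|_q\lesssim(t/a)^{s/2}\|F\|_q$, and \eqref{back} follows from \eqref{CS}.

We now prove (a). If $\alpha<2\theta(p)$, then Proposition \ref{prop:crit}(a) applies. Conversely, if $A(p,\alpha)$ holds, then \eqref{back} gives $\theta(\tilde p)\ge\alpha/2$ for all $\tilde p\in(1,p)$. By Lemma \ref{lem:E}(ii), $\theta(p)$ is a concave function of $1/p\in(0,1)$, hence continuous. Therefore $\theta(p)\ge\alpha/2$.

In (b), one implication is Theorem \ref{thm:main}(a). For the other, \eqref{back} gives $E(q,q;1)$ for $2<q<p_0$. Let $F\in L^1\cap L^\infty$ be real, $f=P_aF$ and $\tau>0$. By \eqref{carre}, as $t\to0$,
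\[
t^{-1}P_\tau D_t(f,f)\longrightarrow2P_\tau(fLf)-LP_\tau(f^2)=2P_\tau\big(\Gamma(f)^2\big)\quad\text{in }L^2 .
\]
Fatou's lemma gives $\|P_\tau(\Gamma(f)^2)\|_{q/2}\lesssim a^{-1}\|F\|_q^2$. Since $P_\tau(\Gamma(f)^2)\to\Gamma(f)^2$ in $L^1$ as $\tau\to0$, a second application gives $\|\Gamma(P_aF)\|_q\lesssim a^{-1/2}\|F\|_q$. Sublinearity, density and $(G_2)$ extend this to all $F\in L^2\cap L^q$.
\end{proof}

\end{document}
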